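# Rippling the potential: Fate of the fundamental quasi-normal mode with and without a cosmological constant

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask whether the slowest decaying quasi-normal mode of a black hole survives the standard ultraviolet perturbation $\epsilon\cos(2\pi k\sigma)$ of the scattering potential, $\sigma$ being the compactified radius. Numerical studies found it to be stable for the Schwarzschild black hole, and disagreed about de Sitter black holes. We solve the problem analytically for large $k$, without expanding in $\epsilon$. For Schwarzschild and Reissner-Nordström de Sitter black holes we determine the complete limiting spectrum of each multipole $\ell\ge1$. However small $\epsilon$ is, the spectral gap tends to $\min(\gamma_0,\kappa_+,\kappa_c)$, where $\gamma_0$ is the unperturbed gap and $\kappa_+,\kappa_c$ are the surface gravities. For a small cosmological constant this makes the scalar, electromagnetic and gravitational fundamental modes all unstable. The asymptotically flat black hole is even less stable. Its fundamental mode disappears at a wave number of order $\ln^2(1/\epsilon)$, with a constant that we compute, and its gap closes as $k\to\infty$. We also determine when such perturbations can restore the spectral criterion for strong cosmic censorship in a given multipole.

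## 1 Introduction

Gravitational wave observations [2] have turned the quasi-normal modes (QNMs) of black holes into measurable quantities. The fundamental mode, which decays most slowly, is the easiest to measure. Since a real black hole has an environment, one must ask whether this mode is robust against small changes in the scattering potential.

The question goes back to [3]. Jaramillo, Panosso Macedo and Al Sheikh [4] examined it with perturbations $\epsilon\cos(2\pi k\sigma)$, which respect the asymptotic structure and are small in the energy norm. They concluded that the Schwarzschild overtones are unstable at large $k$, while the fundamental mode is stable. Sarkar, Rahman and Chakraborty [1] added a positive cosmological constant $\Lambda$ and took $k$ up to 60. For small $\Lambda$ they reported that the gravitational fundamental mode is unstable and that the scalar one appears stable. They inferred that the limit $\Lambda\to0$ is singular, and asked whether the instability is strong enough to restore strong cosmic censorship. Destounis, Boyanov and Panosso Macedo [5] subsequently found the scalar fundamental mode to be stable, apart from being overtaken by a neighbouring mode.

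Other work has concentrated on localized bumps, which can destabilize the fundamental mode when placed far away [6], although their energy norm need not then be small [7]. Their effect on cosmic censorship was studied in [8]. On the analytical side, Warnick [9] computed first order frequency shifts in pure de Sitter space, and showed that a mode with damping rate $\gamma$ is sensitive to roughly $\gamma/\kappa$ derivatives of the perturbation, where $\kappa$ is the surface gravity. For compactly supported potentials, rapid oscillations average out and the resonances are stable [10]. Froese and Herbst [11] proved that a distant second barrier makes resonances condense on a horizontal line, beyond which they converge to reflectionless frequencies.

In this work we show that the oscillatory perturbation of a black hole does not average out. Near a horizon, or near null infinity, its wavelength in the tortoise coordinate becomes long and it reflects outgoing waves. We compute this reflection with error estimates, and obtain a spectrum of the kind found in [11]. The main conclusion, valid for $\Lambda\ge0$ and every fixed $0<\epsilon\le1$, is

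$$
\lim_{k\to\infty}\gamma(k)=\min(\gamma_0,\kappa_+,\kappa_c), \tag{1.1}
$$

where $\gamma(k)$ is the perturbed spectral gap and $\kappa_c=0$ for Schwarzschild. This sharpens the instability observed in [1] to an exact criterion, valid at arbitrarily small amplitude. It also shows that the stability reported in [1,4,5] for $\Lambda$ small or zero is an effect of the finite range of $k$ explored.

The paper is organized as follows. Section 2 sets up the wave equation, and Section 3 proves the estimate on which the analysis rests. Section 4 computes the reflection near a horizon and near null infinity. Section 5 derives the perturbed spectra, and Section 6 summarizes the results and their limits.

*Notations and conventions:* We use geometric units and the time dependence $e^{i\omega t}$, so decaying modes have $\mathrm{Im}\,\omega>0$. The spectral gap is the infimum of $\mathrm{Im}\,\omega$ over the QNMs of one fixed multipole. Surface gravities are positive, $k$ is a positive integer and $K=2\pi k$. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are independent of $K$ and $\epsilon$, and uniform for $\omega$ in the compact set under discussion.

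## 2 Wave equation with a perturbed scattering potential

### 2.1 Compactified coordinate and energy norm

Let $f=1-2M/r+Q^2/r^2-\Lambda r^2/3$ describe a subextremal black hole, with tortoise coordinate $x$, event horizon $r_+$ and, if $\Lambda>0$, cosmological horizon $r_c$. Scalar, electromagnetic and axial gravitational perturbations ($s=0,1,2$) obey $-\phi_{xx}+V\phi=\omega^2\phi$, with

$$
\frac{r^2V}{f}=\ell(\ell+1)+r\frac{df}{dr},\qquad \ell(\ell+1),\qquad \ell(\ell+1)-\frac{6M}{r},
$$

respectively. We take $\ell\ge\max(1,s)$, and allow $Q\neq0$ only when $s=0$ and $\Lambda>0$.

Following [1] and [4], we set $\sigma=(r_c-r)/(r_c-r_+)$ for $\Lambda>0$ and $\sigma=r_+/r$ for $\Lambda=0$. With $p=-d\sigma/dx$ and $q=V/p$, the perturbed equation of those works is

$$
(p\phi')'+\Big(\frac{\omega^2}{p}-q-\epsilon\cos K\sigma\Big)\phi=0,\qquad 0<\sigma<1. \tag{2.1}
$$

A prime denotes $d/d\sigma$. We take $0<\epsilon\le1$; the sign of $\epsilon$ plays no role.

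For $\Lambda>0$, the functions $p$ and $q$ are analytic on $[0,1]$, with $p'(0)=2\kappa_c$ and $p'(1)=-2\kappa_+$. Any other analytic coordinate, such as one linear in $1/r$ [5], would serve equally well. In all our cases,

$$
\int_0^1\big(p|\phi'|^2+q|\phi|^2\big)\,d\sigma\gtrsim\int_0^1|\phi|^2\,d\sigma. \tag{2.2}
$$

For $s=1,2$ this holds because $q>0$. For $s=0$, substituting $\phi=ru$ turns the left side into $\int\big(fr^2|u_r|^2+\ell(\ell+1)|u|^2\big)dr$.

In the hyperboloidal first order system, the perturbation maps $(\phi,\dot\phi)$ to $(0,-\epsilon\cos(K\sigma)\phi/w)$, where $w$ is the weight of $|\dot\phi|^2$ in the energy [1,4]. On a spacelike slicing with $w\asymp1$, Eq. (2.2) shows that its energy norm is $\asymp\epsilon$, uniformly in $k$.

### 2.2 Quasi-normal modes as zeros of a Wronskian

Near a horizon with surface gravity $\kappa$, let $y$ be $\sigma$ or $1-\sigma$, whichever vanishes there. As $k$ is an integer, Eq. (2.1) has the same form in $y$. The outgoing solution is

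$$
F^K(\omega)=\frac{y^{-\zeta/2}\,u(y)}{\Gamma(1-\zeta)},\qquad \zeta=-\frac{i\omega}{\kappa},
$$

with $u$ analytic and $u(0)=1$. The gamma function cancels the poles of the Frobenius series, so $F^K$ is entire in $\omega$. We write $F$ for the unperturbed solution.

For $\Lambda>0$, we label the horizons by $j=1,2$ so that $\kappa_1\le\kappa_2$, and put $W[\phi,\psi]=p(\phi\psi'-\phi'\psi)$. The QNMs are the zeros of $D_K=W[F^K_1,F^K_2]$. Equivalently, they are the frequencies with a hyperboloidal eigenfunction smooth at both horizons. From the unperturbed solutions we form

$$
D=W[F_1(\omega),F_2(\omega)],\quad N_1=W[F_1(-\omega),F_2(\omega)],\quad N_2=W[F_1(\omega),F_2(-\omega)].
$$

The zeros of $N_j$ are the reflectionless frequencies. We need two elementary facts.

**(A)** *$D$ has no zeros in $\mathrm{Im}\,\omega\le0$.* For $\mathrm{Im}\,\omega<0$ and for $\omega=0$, multiply the equation by $\bar\phi$, integrate and use Eq. (2.2). For real $\omega\ne0$, the two outgoing solutions carry opposite fluxes. In particular $N_j(0)=D(0)\neq0$, so $N_j\not\equiv0$.

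**(B)** *Fix $0<\gamma<\kappa_1$. In $\mathrm{Im}\,\omega\le\gamma$, the Cauchy data of $F_j^K$ at $\sigma=1/2$ are locally bounded uniformly in $K$, and $D_K\ne0$ outside a disc independent of $K$.* To see this, put $x=0$ at $\sigma=1/2$ and $U=V+\epsilon p\cos K\sigma$, so that $|U|\lesssim e^{-2\kappa_1|x|}$. Up to a nonzero factor independent of $K$, the right outgoing solution is $e^{-i\omega x}v$, where

$$
v(x)=1+\int_x^\infty\frac{1-e^{-2i\omega(x'-x)}}{2i\omega}\,U(x')\,v(x')\,dx'. \tag{2.3}
$$

For $x\ge0$ the kernel is at most $e^{2\gamma x'}\min(x',1/|\omega|)$. Iteration gives uniform bounds, with $v(0)=1+O(1/|\omega|)$ and $v_x(0)=O(1)$. The left solution is treated likewise, and their Wronskian is $\pm2i\omega+O(1)$.

## 3 Analytical implementation: Transport of outgoing solutions

Let $\phi_1,\phi_2$ solve the unperturbed equation with $W[\phi_1,\phi_2]=-2i\omega$, and put $c=i/(2\omega)$. We follow a solution of Eq. (2.1) along a path in the complex $\sigma$ plane by writing

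$$
\phi=A\phi_1+B\phi_2,\qquad p\phi'-S\phi=p\,(A\phi_1'+B\phi_2'). \tag{3.1}
$$

The free function $S$ will absorb the oscillation, a standard device in asymptotic integration [12]. Differentiating both relations and solving for $A'$ and $B'$ gives

$$
A'=m_{12}A+m_{22}B,\qquad B'=-m_{11}A-m_{12}B, \tag{3.2}
$$

$$
m_{ij}=c\Big[(S\phi_i\phi_j)'+\Big(\frac{S^2}{p}-\epsilon\cos K\sigma\Big)\phi_i\phi_j\Big]. \tag{3.3}
$$

The reflected amplitude $B$ will be large in our applications, so ordinary perturbation theory is insufficient. We use the following estimate instead.

**Lemma.** *Let the path run from $\sigma_{\rm in}$ to $\sigma_{\rm out}$ and contain a point $\sigma_*$. Suppose there are weights $E>0$, $m\ge0$ and numbers $\mu,b>0$ such that:*

1. *$E(\sigma)\le C_0E(\tilde\sigma)$ whenever $\tilde\sigma$ lies between $\sigma$ and $\sigma_*$;*
2. *$|m_{11}|\le mE$, $|m_{12}|\le m$, $|m_{22}|\le m/E$ and $\int m\,|d\sigma|\le\mu$;*
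3. *$|\int_I m_{11}\,d\sigma|\le b$ for every subarc $I$;*
4. *$A$ and $B/E$ are bounded, $|A_{\rm in}-1|\le\mu$ and $|B_{\rm in}|\le\min(b,\mu E_{\rm in})$.*

*The initial values may be limits. If $\mu$ is small enough, depending only on $C_0$, then*

$$
A_{\rm out}=1+O\big(\mu(1+b/E_{\rm out})\big),\qquad B_{\rm out}=B_{\rm in}-\int m_{11}\,d\sigma+O(\mu b). \tag{3.4}
$$

*Proof.* If $G'=m_{11}$, then $Z=B+GA$ satisfies $Z'=-m_{12}B+GA'$.

Before $\sigma_*$, let $X=\sup|A|$ and $Y=\sup|B|/E$. Integrating Eq. (3.2) gives $X\le1+C\mu(1+X+Y)$ and $Y\le C\mu(1+X+Y)$. Hence $|A'|\lesssim m$ and $A=1+O(\mu)$. Take $G=\int_{\sigma_{\rm in}}^\sigma m_{11}$. The equation for $Z$ gives $\sup|B|\le Cb+\mu\sup|B|$. Therefore $B=O(b)$, the variation of $Z$ is $O(\mu b)$, and

$$
B(\sigma_*)=B_{\rm in}-G(\sigma_*)+O(\mu b).
$$

After $\sigma_*$, take $G=-\int_\sigma^{\sigma_{\rm out}}m_{11}$. Then $|G|\le\min(b,C_0\mu E)$, so $|G|(1+b/E)\lesssim b$. Now let $X=\sup|A|/(1+b/E)$ and $Y=\sup|B|/b$. We have

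$$
|A'|\le m(X+Y)(1+b/E),\qquad |Z'|\lesssim m(X+Y)\,b .
$$

Since $1/E$ increases along this arc up to the factor $C_0$, integration yields

$$
X\le2+C\mu(X+Y),\qquad Y\le C+CX+C\mu(X+Y).
$$

Thus $X+Y\lesssim1$. Integrating the bounds on $A'$ and $Z'$ again, and using $Z_{\rm out}=B_{\rm out}$, gives Eq. (3.4). ∎

## 4 Reflection of outgoing waves by the perturbation

### 4.1 Reflection near a horizon

Let $\omega$ lie in a compact subset of $\mathrm{Im}\,\omega>0$, and put

$$
a=\mathrm{Re}\,\zeta=\mathrm{Im}\,\omega/\kappa,\qquad b=\epsilon K^{a-1}.
$$

Assume first that $\zeta$ stays away from the integers. We work in the variable $y$, with the Frobenius solutions $\phi_{1,2}=y^{\mp\zeta/2}(1+O(y))$ and with $S=(\epsilon/K)\sin Ky$. Then $m_{ij}=c[S(\phi_i\phi_j)'+S^2\phi_i\phi_j/p]$. In particular,

$$
y^{1+\zeta}m_{11}=-\frac{S}{2\kappa}+yS\,h_1+S^2h_2, \tag{4.1}
$$

where $h_1,h_2$ are analytic and independent of $K$.

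*The region $y\le1/K$.* Take the perturbed outgoing solution with leading term $y^{-\zeta/2}$. By Eq. (3.1), $A$ and $\hat B=y^\zeta B$ are analytic in a fixed disc, with $A(0)=1$ and $\hat B(0)=0$. They obey

$$
yA'=(ym_{12})A+(y^{1-\zeta}m_{22})\hat B,\qquad (y\partial_y-\zeta)\hat B=-(y^{1+\zeta}m_{11})A-(ym_{12})\hat B .
$$

We use the submultiplicative norm $\|\sum g_ny^n\|=\sum|g_n|K^{-n}$. The bracketed coefficients on the right vanish at $y=0$ and have norm $O(\epsilon/K)$. On series vanishing at $y=0$, both $y\partial_y$ and $y\partial_y-\zeta$ have bounded inverses. Hence $\|A-1\|+\|\hat B\|\lesssim\epsilon/K$.

Substituting this back and using Eq. (4.1), we find $\hat B=(y\partial_y-\zeta)^{-1}S/(2\kappa)+O(\epsilon/K^2)$. Therefore

$$
B(1/K)=\frac{\epsilon K^{\zeta-1}}{2\kappa}\sum_{n\ge0}\frac{(-1)^n}{(2n+1)!\,(2n+1-\zeta)}+O(b/K). \tag{4.2}
$$

*The region $1/K\le y\le1/2$.* The Lemma applies with $\sigma_*$ at the initial point, $E=y^{-a}$, $m=C\epsilon/(Ky)$ and $\mu=C\epsilon K^{-1}\ln K$, because $\int|m_{11}|\,dy\lesssim b$.

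The $h_2$ term of Eq. (4.1) contributes $O(b/K)$ to $\int m_{11}$. After one integration by parts, so does the $h_1$ term, and so does the extension of the first term to $y=\infty$. Thus

$$
-\int_{1/K}^{1/2}m_{11}\,dy=\frac{\epsilon K^{\zeta-1}}{2\kappa}\int_1^\infty t^{-\zeta-1}\sin t\,dt+O(b/K). \tag{4.3}
$$

The series in Eq. (4.2) and the integral in Eq. (4.3) add up to the analytic continuation of

$$
\int_0^\infty t^{-\zeta-1}\sin t\,dt=-\Gamma(-\zeta)\sin(\pi\zeta/2).
$$

Moreover $S(1/2)=0$, $\mu\to0$ and $\mu/b\to0$. Restoring the gamma functions, we obtain for the Cauchy data at $y=1/2$

$$
F^K(\omega)=F(\omega)+\rho\,F(-\omega)+o(b),\qquad \rho=\frac{\epsilon}{2\kappa}\,\Gamma(\zeta)\sin\frac{\pi\zeta}{2}\;K^{\zeta-1}. \tag{4.4}
$$

The remainder divided by $\epsilon K^{\zeta-1}$ is holomorphic in $\mathrm{Im}\,\omega>0$, and tends to zero on circles around the positive integers $\zeta$. By the maximum principle, Eq. (4.4) holds uniformly on every compact subset of this half-plane, and uniformly in $0<\epsilon\le1$.

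Together with fact (B) and Vitali's theorem, this also gives

$$
F^K\to F\quad\text{locally uniformly in }\ \mathrm{Im}\,\omega<\kappa. \tag{4.5}
$$

Only the half interval adjacent to the horizon entered the argument. Hence Eqs. (4.4) and (4.5) also hold at the Schwarzschild event horizon.

### 4.2 Reflection near null infinity

For the Schwarzschild black hole we set $r_+=1$, so that

$$
p=\sigma^2(1-\sigma),\qquad q=\ell(\ell+1)+(1-s^2)\sigma,\qquad x=\frac1\sigma+\ln\frac{1-\sigma}{\sigma}.
$$

By the symmetry $\omega\to-\bar\omega$, we restrict attention to $\mathrm{Re}\,\omega>0$.

The point $\sigma=0$ is an irregular singularity of rank one. The unperturbed equation has solutions

$$
\phi_1=F_\infty=e^{-i\omega x}(1+O(\sigma)),\qquad \phi_2=\tilde F_\infty=e^{i\omega x}(1+O(\sigma)),
$$

holomorphic in $\omega$. For $\mathrm{Im}\,\omega\ge0$, these expansions hold and may be differentiated throughout $0\le\arg\sigma\le\pi/2$ [13, Ch. 7]. The perturbed outgoing solution $F^K_\infty$ is defined in the same way as $F_\infty$. It decays along $\arg\sigma=\pi/2$, and is the usual analytic continuation from $\mathrm{Im}\,\omega<0$.

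Let $\omega$ stay in a compact subset of $\mathrm{Re}\,\omega>0$, with $\mathrm{Im}\,\omega>0$ but possibly small. Define

$$
\sigma_*=\sqrt{2\omega/K},\quad h=\mathrm{Im}\,\sigma_*,\quad H=e^{Kh},\quad \mu=\frac{\epsilon H}{\sqrt K},\quad b=\epsilon H^2K^{\mathrm{Im}\,\omega-3/4},
$$

and assume $\mu\to0$. We use the polygonal path $0\to ih\to\frac12+ih\to\frac12$. On it, $|\cos K\sigma|$ and $|\sin K\sigma|$ are at most $H$.

*The weight.* Take

$$
E=e^{2\,\mathrm{Im}(\omega/\sigma)}\,|\sigma|^{-2\,\mathrm{Im}\,\omega}\asymp|e^{-2i\omega x}|.
$$

It increases on the first leg and is $\asymp1$ on the last. On the horizontal leg, the derivative of $\mathrm{Im}(\omega/\sigma)$ is $-\mathrm{Im}(\omega/\sigma^2)$, which changes sign only at $\sigma_*$, from positive to negative. The factor $|\sigma|^{-2\,\mathrm{Im}\,\omega}$ decreases there. Before $\sigma_*$, it changes by at most the bounded factor $\sin(\frac12\arg\omega)^{-2\,\mathrm{Im}\,\omega}$.

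Hypothesis 1 of the Lemma therefore holds. Also $E_*=E(\sigma_*)\asymp HK^{\mathrm{Im}\,\omega}$, so $b\asymp\epsilon HE_*K^{-3/4}$.

*The coefficients.* Fix $T>\sup\sqrt{2|\omega|}$ and take

$$
S=\frac{\epsilon}{K}\,\chi\big(\sqrt K\,\mathrm{Re}\,\sigma\big)\sin K\sigma,
$$

where the smooth function $\chi$ is zero below $T$ and one above $T+1$.

On the initial portion, where $\sqrt K\,\mathrm{Re}\,\sigma\le T+1$, hypothesis 2 holds with $m=C\epsilon H$. This portion has length $O(K^{-1/2})$. Beyond it, $S'=\epsilon\cos K\sigma$ and we may take $m=C\epsilon H/(K|\sigma|^2)$. Hence $\int m\,|d\sigma|\lesssim\mu$.

Near $\sigma=0$ we have $S=0$, and the expansions above give $A\to1$ and $B=O(E)\to0$. This is hypothesis 4.

*The integral of $m_{11}$.* On any subarc, the terms of Eq. (3.3) containing $S$ contribute $O(\epsilon HE_*/K)=o(b)$. It remains to study $\epsilon\int\cos(K\sigma)\,\phi_1^2\,d\sigma$. The vertical legs contribute $O(\epsilon H/K)=o(b)$, since $E\lesssim|\sigma|$ on the first and $\int_0^h\cosh Kt\,dt\le H/K$ on the last.

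On the horizontal leg we write

$$
\cos(K\sigma)\,\phi_1^2=\frac12\sum_\pm e^{-i\Psi_\pm}P,\qquad \Psi_\pm=\pm K\sigma+\frac{2\omega}{\sigma},\qquad P=\sigma^{2i\omega}(1+O(\sigma)).
$$

Here $|e^{-i\Psi_\pm}|(|P|+|\sigma P'|)\lesssim HE_*$ and $\Psi_\pm'=\pm K(\sigma^2\mp\sigma_*^2)/\sigma^2$. Fix a small $\delta>0$ and a large $R$, and put $\xi=\sigma-\sigma_*$. There are three contributions.

- We have $|\Psi_\pm'|\gtrsim K+|\sigma|^{-2}$ on the whole leg for the lower sign, because $\arg\sigma_*<\pi/4$. For the upper sign this holds where $|\xi|\ge\delta K^{-1/2}$. Integration by parts bounds the integral over any subarc of these regions by $O(HE_*K^{-1}\ln K)$.
- Where $RK^{-3/4}\le|\xi|\le\delta K^{-1/2}$, we have $|\Psi_+'|\asymp K^{3/2}|\xi|$ and $|\Psi_+''|\lesssim K^{3/2}$. Integration by parts gives $O\big(HE_*(K^{-3/4}/R+K^{-1}\ln K)\big)$.
- Where $|\xi|\le RK^{-3/4}$, we have $\Psi_+=2\sqrt{2\omega K}+K\xi^2/\sigma_*+o(1)$ and $P=\sigma_*^{2i\omega}(1+o(1))$.

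Taking $R=1$ proves hypothesis 3, up to a constant factor in $b$. Letting $K\to\infty$ and then $R\to\infty$ evaluates the full integral as a Gaussian. The Lemma now gives, for the Cauchy data at $\sigma=1/2$,

$$
F^K_\infty=F_\infty+\rho_\infty\tilde F_\infty+O(\mu)+o(b), \tag{4.6}
$$

$$
\rho_\infty=\frac{\epsilon\,e^{i\pi/4}}{4\omega}\sqrt{\frac{\pi\sigma_*}{K}}\;\sigma_*^{2i\omega}\,e^{-2i\sqrt{2\omega K}},\qquad |\rho_\infty|\asymp b. \tag{4.7}
$$

This is Bragg reflection from $r\sim\sqrt{K/2\omega}$, where the local wave number of the perturbation equals $2\omega$. For a damped mode it grows exponentially in $\sqrt K$.

## 5 (In)stability of the QNM spectra

### 5.1 Limiting spectrum of asymptotically de Sitter black holes

We allow the amplitude to decrease with the wave number:

$$
\epsilon=\epsilon_0K^{-\alpha},\qquad \alpha\ge0,\qquad \bar\kappa_j=(1+\alpha)\kappa_j .
$$

Inserting Eq. (4.4) at both horizons gives, locally uniformly in $\mathrm{Im}\,\omega>0$,

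$$
D_K=D(\omega)+\rho_1N_1+\rho_2N_2+\rho_1\rho_2D(-\omega)+o(b_1+b_2+b_1b_2). \tag{5.1}
$$

The size $b_j=\epsilon_0K^{(\mathrm{Im}\,\omega-\bar\kappa_j)/\kappa_j}$ tends to zero below the line $\mathrm{Im}\,\omega=\bar\kappa_j$ and to infinity above it. Using also Eq. (4.5), we obtain three locally uniform limits:

$$
\begin{aligned}
D_K&\to D(\omega), &&\mathrm{Im}\,\omega<\bar\kappa_1,\\
\frac{D_K}{\epsilon K^{\zeta_1-1}}&\to\frac{\Gamma(\zeta_1)\sin(\pi\zeta_1/2)}{2\kappa_1}\,N_1(\omega), &&\bar\kappa_1<\mathrm{Im}\,\omega<\bar\kappa_2,\\
\frac{D_K}{\epsilon^2K^{\zeta_1+\zeta_2-2}}&\to D(-\omega)\prod_{j=1}^2\frac{\Gamma(\zeta_j)\sin(\pi\zeta_j/2)}{2\kappa_j}, &&\mathrm{Im}\,\omega>\bar\kappa_2 .
\end{aligned}
$$

By fact (A), none of these limits vanishes identically, and $D(-\omega)$ has no zeros in the last region. Hurwitz's theorem therefore locates all the QNMs away from the two lines.

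To treat the lines, consider the subharmonic functions $\ln|D_K|/\ln K$. They are locally bounded above by Eq. (5.1), and converge almost everywhere to

$$
\sum_j\max\big(0,(\mathrm{Im}\,\omega-\bar\kappa_j)/\kappa_j\big).
$$

A locally upper bounded sequence of subharmonic functions either tends to $-\infty$ locally uniformly or has a subsequence convergent in $L^1_{\rm loc}$ [14, Thm. 4.1.9]. Hence our sequence converges in $L^1_{\rm loc}$. Taking Laplacians, the counting measure of the QNMs divided by $\ln K$ converges to $d(\mathrm{Re}\,\omega)/(2\pi\kappa_j)$ on the $j$-th line.

For $\alpha=0$, fact (B) excludes modes escaping to infinity in any half-plane $\mathrm{Im}\,\omega\le\gamma<\kappa_1$, which determines the limiting gap. Finally, a simple zero of $D$ below the first line moves by a negative power of $K$. The factors $K^{\zeta_j}$ then change only by $1+o(1)$, and Eq. (5.1) gives the shift. We have thus proved the following.

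**Theorem 1.** *Let $\Lambda>0$ and $\epsilon=\epsilon_0K^{-\alpha}$. Let $\Sigma$ consist of*

- *the unperturbed QNMs with $\mathrm{Im}\,\omega<\bar\kappa_1$;*
- *the two lines $\mathrm{Im}\,\omega=\bar\kappa_j$;*
- *the zeros of $N_1$ between these lines;*
- *the points $2in\kappa_j$, with $n$ a positive integer and $2n\kappa_j>\bar\kappa_j$.*

*As $k\to\infty$, every point of $\Sigma$ is a limit of perturbed QNMs, and every compact set disjoint from $\Sigma$ is eventually free of them. The modes condense on the $j$-th line with density $\ln K/(2\pi\kappa_j)$, the densities adding if the lines coincide. A simple QNM $\omega_0$ with $\mathrm{Im}\,\omega_0<\bar\kappa_1$ is shifted by*

$$
\delta\omega=-\frac{\rho_1N_1+\rho_2N_2}{dD/d\omega}\bigg|_{\omega_0}+o\big(\epsilon K^{\mathrm{Im}\,\omega_0/\kappa_1-1}\big). \tag{5.2}
$$

*For fixed $\epsilon$, the spectral gap obeys Eq. (1.1).*

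Consider an unperturbed QNM $\omega_0$ above the first line, lying off the second line and not an integer multiple of $i\kappa_1$ or $i\kappa_2$. At this frequency, $F_2(\omega_0)$ is a nonzero multiple of $F_1(\omega_0)$, which is independent of $F_1(-\omega_0)$. Thus $N_1(\omega_0)\ne0$, and a fixed disc around $\omega_0$ is eventually empty.

Comparing $\mathrm{Im}\,\omega_0$ with $(1+\alpha)\kappa_1$, we see that such a mode is lost at the sharp power law threshold

$$
k_*\sim\epsilon^{-\kappa_1/(\mathrm{Im}\,\omega_0-\kappa_1)} . \tag{5.3}
$$

Modes with $\mathrm{Im}\,\omega_0<\kappa_1$ return to their unperturbed positions as $k\to\infty$, even at fixed amplitude.

### 5.2 The fundamental mode of a Schwarzschild de Sitter black hole

Here $\kappa_1=\kappa_c$, so stability is decided by the ratio $\gamma_0/\kappa_c$. This ratio tends to $1/2$ in the Nariai limit [15], where the fundamental mode is therefore stable.

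For small black holes the scalar QNMs are known to approach those of pure de Sitter space [16]. We need the analogous statement for all three spins, together with a strict inequality for the scalar dipole, and so we include a derivation.

Set $\Lambda=3$ and let $M\to0$, so that $\kappa_c\to1$. Put $x=0$ at $r=3M$. The potential is positive; for $s=0$ this follows from $r^2V/f=\ell(\ell+1)-2+2f+6M/r$. It has the following properties:

- On the scale $x\sim M$ it tends to the Schwarzschild potential, with uniform exponential decay to the left.
- On $[0,1]$ we have $V\asymp(x+M)^{-2}$, and $x^2V\to\ell(\ell+1)$ for $M\ll x\ll1$.
- At fixed $x>0$ it tends to $\ell(\ell+1)/\sinh^2x-2\delta_{s0}/\cosh^2x$.
- For large $x$ it is a series $\sum_{n\ge1}V_nz^n$ in $z=e^{-2\kappa_cx}$, convergent in a fixed disc, with $V_1>0$.

Consider frequencies with $|\mathrm{Im}\,\omega|$ bounded. Write the right outgoing solution $F_c$ as a multiple of $e^{-i\omega x}v$, with $v=\sum v_nz^n$ and $v_0=1$. Then

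$$
4\kappa_c^2\,n(n-\zeta)\,v_n=\sum_{i\ge1}V_iv_{n-i}. \tag{5.4}
$$

For large $|\omega|$, this gives $v=1+O(1/|\omega|)$ in a fixed disc. Volterra iteration on the remaining bounded interval gives

$$
|v-1|+|v_x/\omega|\lesssim\frac{1}{|\omega|(x+M)},\qquad 0\le x\le1, \tag{5.5}
$$

wherever the right side is bounded. After passing to subsequences, there are two cases.

*First, $M|\omega|$ stays away from zero.* The rescaled outgoing solutions then converge to Schwarzschild outgoing solutions at a real nonzero frequency, or to free waves if $M|\omega|\to\infty$. Their fluxes are opposite, so there is no QNM.

*Second, $M\omega\to0$.* On the scale $M$, the solution $F_+$ at the event horizon tends to the regular static Schwarzschild solution. That solution is positive and increasing, so $|F_+|$ is increasing at $x=0$. The inequality

$$
\tfrac12\partial_x^2|F_+|^2\ge(V-|\omega|^2)\,|F_+|^2
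$$

shows that it keeps increasing up to $x=c_0/(1+|\omega|)$, for some $c_0>0$. On that scale, any normalized limit of $F_+$ is therefore the solution regular at the origin.

If $|\omega|\to\infty$, this limit is a Riccati–Bessel function with zero flux. The limit of $F_c$ has nonzero flux by Eq. (5.5), so again there is no QNM. For bounded $\omega$, divide $F_+$ by its value at a small fixed $x>0$. The Wronskian then converges locally uniformly to that of pure de Sitter space. Up to a nonvanishing factor, this is the Pöschl–Teller expression

$$
\Big[\Gamma\Big(\frac{\ell+1-\delta_{s0}-\zeta}{2}\Big)\,\Gamma\Big(\frac{\ell+2+\delta_{s0}-\zeta}{2}\Big)\Big]^{-1}.
$$

Its lowest zero is simple, and Hurwitz's theorem gives

$$
\gamma_0/\kappa_c\to\ell+1-\delta_{s0}. \tag{5.6}
$$

The limit exceeds one except when $s=0$ and $\ell=1$. In that case the fundamental mode is the only QNM near $i$, so it equals $i\gamma_0$ by symmetry.

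Suppose that $\gamma_0<\kappa_c$. The kernel in Eq. (2.3) is then positive, so $v\ge1$. Integrating $v_{xx}+2\gamma_0v_x=Vv$ over the line, with the QNM boundary conditions, gives

$$
2\gamma_0=\int Vv\,dx\ge\int V\,dx\asymp1/M,
$$

which is impossible for small $M$. Suppose instead that $\gamma_0=\kappa_c$. Since $V_1\ne0$, Eq. (5.4) shows that $F_c$, with its gamma function normalization, is a nonzero solution decaying as $x\to\infty$. But $|F_+|^2$ is convex and increasing at $x=0$, so the two solutions are independent. Hence $\gamma_0>\kappa_c$ in this case too, and Theorem 1 yields the following.

**Corollary 1.** *Fix $s$ and $\ell\ge\max(1,s)$, and let $\Lambda M^2>0$ be sufficiently small. For every fixed $0<\epsilon\le1$, the perturbed gap tends to $\kappa_c$, which is strictly less than $\gamma_0$. The ratio $\gamma_0/\kappa_c$ obeys Eq. (5.6) as $\Lambda M^2\to0$.*

This accounts for the different behaviours seen in [1]. For the gravitational quadrupole, the exponent $\gamma_0/\kappa_c-1$ in Eq. (5.2) approaches two. For the scalar dipole it is positive but approaches zero, so the instability is almost invisible at moderate $k$.

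### 5.3 The fundamental mode of a Schwarzschild black hole

We return to $r_+=1$, and define $D=W[F_+,F_\infty]$ and $N=W[F_+,\tilde F_\infty]$.

At a QNM we have $N\ne0$, because $F_\infty$ and $\tilde F_\infty$ are independent. On the positive real axis, $D\ne0$ by flux conservation. The zeros of $N$ are isolated, since otherwise transmission would be total at all frequencies, whereas the transmission probability vanishes as $\omega\to0$ [17]. Finally, $q+\epsilon\cos K\sigma>0$, so the perturbed problem has no growing modes.

*Exponentially small amplitude.* Take $\epsilon=e^{-\tau\sqrt K}$ with $\tau>0$, and define

$$
g(\omega)=2\sqrt2\,\mathrm{Im}\sqrt\omega .
$$

This perturbation tends to zero in every $C^n$ norm on $[0,1]$. We have

$$
\mu=K^{-1/2}e^{(g/2-\tau)\sqrt K},\qquad b=K^{\mathrm{Im}\,\omega-3/4}\,e^{(g-\tau)\sqrt K}.
$$

Thus Eq. (4.6) applies in the region $0<g<2\tau$, where also $\mu=o(b)$. By Eq. (4.4), the change in $F_+$ is $\epsilon K^{O(1)}$, which is both $o(1)$ and $o(b)$. Hence

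$$
D_K=D+\rho_\infty N+o(b). \tag{5.7}
$$

It follows that $D_K\to D$ for $g<\tau$, and $D_K/\rho_\infty\to N$ for $\tau<g<2\tau$. Moreover, $\ln|D_K|/\sqrt K$ converges almost everywhere to $\max(0,g-\tau)$, whose Laplacian is supported on the whole curve $g=\tau$. The arguments of Section 5.1 now apply without change.

*Fixed amplitude.* Choose $\Omega>0$ with $N(\Omega)\ne0$, and put

$$
\omega^{(K)}=\Omega+\frac{3i}{4}\sqrt{\frac{\Omega}{2K}}\,\ln K. \tag{5.8}
$$

Let $\omega=\omega^{(K)}+z/\sqrt K$, with $z$ bounded. Then $H\asymp K^{3/8}$, so $\mu\asymp\epsilon K^{-1/8}\to0$ and $b\asymp\epsilon$. Expanding Eq. (4.7), and using Eqs. (4.5) and (4.6), gives

$$
D_K=D(\Omega)+C\,e^{i\vartheta_K}N(\Omega)\,e^{-iz\sqrt{2/\Omega}}+o(1),
$$

with $C>0$ independent of $K$ and $\vartheta_K$ real. The leading expression has a zero in a bounded range of $z$, whatever the phase. By Rouché's theorem, so does $D_K$. We collect these conclusions.

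**Theorem 2.** *Consider Eq. (2.1) for the Schwarzschild black hole, with $r_+=1$ and $k\to\infty$.*

*(i) Let $\epsilon=e^{-\tau\sqrt K}$. In the region $\mathrm{Re}\,\omega>0$, $0<g<2\tau$, the limiting spectrum consists exactly of the unperturbed QNMs with $g<\tau$, the parabola $g=\tau$, and the zeros of $N$ with $g>\tau$. A simple QNM $\omega_0$ with $g(\omega_0)<\tau$ is shifted by*

$$
\delta\omega=-\frac{\rho_\infty N}{dD/d\omega}\bigg|_{\omega_0}(1+o(1)).
$$

*If $\tau<g(\omega_0)<2\tau$, a fixed disc around $\omega_0$ eventually contains no QNM.*

*(ii) Let $0<\epsilon\le1$ be fixed. For every $\Omega>0$ outside a discrete set, there is a QNM within $O(K^{-1/2})$ of the frequency in Eq. (5.8). In particular $0\le\gamma(k)\lesssim k^{-1/2}\ln k$, and Eq. (1.1) holds with $\kappa_c=0$.*

Setting $g(\omega_0)=\tau$, the threshold at which the mode is lost is

$$
k_*=\frac{\ln^2(1/\epsilon)}{16\pi\big(\mathrm{Im}\sqrt{r_+\omega_0}\big)^2}. \tag{5.9}
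$$

As $\epsilon\to0$, the mode survives if $k/k_*$ tends to a limit in $(0,1)$, and disappears if the limit lies in $(1,4)$.

The gravitational fundamental mode with $\ell=2$ has $r_+\omega_0\simeq0.747+0.178i$ [18], which gives $k_*\simeq1.9\ln^2(1/\epsilon)$. At this frequency, the formula in Eq. (4.7) gives $|\rho_\infty|/\epsilon\simeq5$ for $k=60$, but about $2\times10^5$ for $k=600$. This indicates why the instability is not apparent at moderate wave numbers.

### 5.4 Reissner-Nordström de Sitter black holes and strong cosmic censorship

Let $\kappa_-$ be the surface gravity of the Cauchy horizon. The spectral criterion for Christodoulou's version of strong cosmic censorship asks for a mode with $\mathrm{Im}\,\omega/\kappa_-<1/2$ [19]. For a scalar multipole $\ell\ge1$, put $\beta_\ell=\gamma_0/\kappa_-$ and $\beta_\ell(k)=\gamma(k)/\kappa_-$. Theorem 1 gives the following at once.

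**Corollary 2.** *For every fixed $0<\epsilon\le1$,*

$$
\lim_{k\to\infty}\beta_\ell(k)=\min\Big(\beta_\ell,\ \frac{\kappa_+}{\kappa_-},\ \frac{\kappa_c}{\kappa_-}\Big).
$$

*If $\beta_\ell>1/2$, the criterion is restored in this multipole for all large $k$ when $\kappa_->2\min(\kappa_+,\kappa_c)$. It remains violated for all large $k$ when $\kappa_-<2\min(\kappa_+,\kappa_c)$.*

Near extremality, with the cosmological horizon kept apart from the other two, $\kappa_+/\kappa_-\to1$ and $\kappa_c/\kappa_-\to\infty$. The second alternative then applies, and this is the regime in which violations were found in [19].

## 6 Discussion and concluding remarks

We have replaced the numerical study of the deterministic ultraviolet perturbation by an asymptotic solution with controlled errors. The main results are as follows.

- For de Sitter black holes, the smaller surface gravity separates stable from unstable modes. The new branches converge to horizontal lines, whose heights and densities are explicit.

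- For small $\Lambda$, the fundamental mode is unstable for every spin and every fixed multipole considered, at arbitrarily small amplitude. This includes the scalar dipole, regarded as stable in [1,5].

- The Schwarzschild fundamental mode is unstable under the very perturbation used in [4] to support its stability. Its threshold, Eq. (5.9), is logarithmic in $1/\epsilon$, whereas the de Sitter threshold, Eq. (5.3), is a power law. The contrast drawn in [1] is therefore reversed. The limiting gap in Eq. (1.1) is also continuous at $\Lambda=0$.

- The question about cosmic censorship raised in [1] has an answer, multipole by multipole, which at large $k$ does not depend on the amplitude. Near extremality that answer is negative.

These results have definite limits. They hold for each fixed multipole, and we have not proved uniformity as $\ell\to\infty$. The scalar monopole is excluded, since its zero mode makes the energy norm degenerate [5]. For Schwarzschild at fixed $\epsilon$, we have shown that the gap closes, but have not determined the spectrum away from the real axis. Finally, the perturbation is a model modification of the potential, and our statements concern frequencies rather than waveforms. Extending the analysis to random perturbations, to rotating black holes and to self-consistent changes of the metric would be natural next steps.
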